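\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{An elementary proof of Moens' theorem\\ for Malcev, Jordan and $(-1,1)$-algebras.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Kaygorodov and Popov showed that a finite-dimensional Malcev, Jordan or $(-1,1)$-algebra of characteristic zero is nilpotent exactly when it has an invertible left Leibniz-derivation. We give a short proof which uses no radicals, no Levi or Wedderburn decomposition and no classification of simple algebras. For Malcev algebras it needs only Sagle's identity and linear algebra. Right alternative and Malcev-admissible noncommutative Jordan algebras are also covered.

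\medskip

{\bf Keywords:} Leibniz-derivation, nilpotent algebra, Malcev algebra, Jordan algebra, right alternative algebra.

\section{Introduction}

By a theorem of Jacobson \cite{Jac}, an invertible derivation forces a finite-dimensional Lie algebra of characteristic zero to be nilpotent. Dixmier and Lister \cite{DL} showed that the converse fails, and Bajo \cite{Bajo} extended the theorem to pre-derivations. Moens \cite{Moens} obtained a criterion by allowing derivations of products of any fixed length, which he called Leibniz-derivations. His theorem was carried over to Leibniz algebras by Fialowski, Khudoyberdiyev and Omirov \cite{FKO}, and to alternative algebras by Kaygorodov and Popov \cite{KPalt}.

In paper \cite{KP} Kaygorodov and Popov proved it for Malcev, Jordan and $(-1,1)$-algebras. Recently Hao and Chen \cite{HC} deduced from their results a version for local Leibniz-derivations. The proofs in \cite{KP}, like that of Moens, show that the radical is invariant and then study the semisimple part. The Malcev case is the longest, and we know of no other proof of it. It uses the Levi decomposition, the classification of simple Malcev algebras, the Lie transformation algebra and the ternary derivations of the $7$-dimensional simple algebra, and the analogues of the theorems of Lie and Engel.

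Our aim is to prove the same criteria directly. We order the eigenvalues of the Leibniz-derivation and split the algebra into a positive and a negative part, each of which acts nilpotently. After this the Leibniz-derivation is not used again. In an irreducible factor we take a vector killed by the first part and a linear form killed by the second. The defining identities allow us to permute the multiplications placed between the two, and so all long products vanish.

Several ingredients are borrowed. The eigenspace decomposition is that of Jacobson and Moens. The choice of the vector and the form imitates the usual argument with highest weight vectors and ordered monomials. The closest statements we know on sums of two parts are those of Kegel \cite{Kegel} (an associative ring which is a sum of two nilpotent subrings is nilpotent) and Goto \cite{Goto} (a Lie algebra which is a sum of two nilpotent subalgebras is solvable). It is known that Sagle's identity permutes three adjacent multiplications in metabelian Malcev algebras; see \cite[\S4.1]{KS}. The trace argument for Jordan algebras is the one Wedderburn \cite{Wed} used for associative algebras spanned by nilpotent elements.

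Section 2 contains the definitions, and Section 3 the splitting. Malcev algebras are treated in Section 4 and the remaining classes in Section 5; the only result from structure theory that we quote is Albert's theorem on Jordan nilalgebras. Section 6 contains two remarks and a question. The results of \cite{KP} on radicals and on semisimple algebras are neither used nor reproved.

All algebras below are finite-dimensional over a field $F$ of characteristic zero.

\section{Preliminaries}

We write $(x,y,z)=(xy)z-x(yz)$. Multiplication operators act on the right: $aR_x=ax$ and $aL_x=xa$. An algebra $A$ is \emph{nilpotent} if for some $N$ all products of $N$ elements vanish, whatever the brackets. It is \emph{right nilpotent} if for some $s$ all products of $s$ operators $R_x$ vanish.

A monomial of length $2^s$ has a letter at depth at least $s$. Hence $A$ is nilpotent as soon as all products of $s$ operators $L_x,R_x$ vanish. In particular, a right nilpotent anticommutative algebra is nilpotent.

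\begin{Def}
A linear map $d\colon A\to A$ is a left Leibniz-derivation of order $n\ge2$ if
$$d([x_1,\dots,x_n])=\sum_{i=1}^n[x_1,\dots,d(x_i),\dots,x_n],$$
where $[x_1,\dots,x_n]=x_1R_{x_2}\cdots R_{x_n}$. It is a Leibniz-derivation if this rule holds for every arrangement of brackets of length $n$.
\end{Def}

If $A$ is nilpotent (right nilpotent), then the identity map is an invertible Leibniz-derivation (left Leibniz-derivation) of every large order, since both sides of the rule are zero. \emph{So in each theorem below only the ``if'' part needs a proof}, and the criteria for nilpotency remain true without the word ``left''.

The identities of our classes and the hypothesis on $d$ survive an extension of scalars, and (right) nilpotency descends. We therefore take $F$ algebraically closed.

\section{The splitting into two subspaces}

We say that a subspace $P\subseteq A$ \emph{acts nilpotently} if, for some $s$, we have $R_{x_1}\cdots R_{x_s}=0$ on $A$ for all $x_1,\dots,x_s\in P$. It need not be a subalgebra. Consider the condition
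\begin{equation}\tag{$*$}
A=P+Q,\ \text{where the subspaces $P$ and $Q$ act nilpotently.}
\end{equation}

\begin{Lem}\label{split}
Any algebra with an invertible left Leibniz-derivation satisfies $(*)$.
\end{Lem}

\textbf{Proof.} Let $d$ have order $n$, and let $A=\bigoplus A_\alpha$ be the decomposition into its generalized eigenspaces. Then
\begin{equation}\label{weights}
[A_{\alpha_1},\dots,A_{\alpha_n}]\subseteq A_{\alpha_1+\dots+\alpha_n}.
\end{equation}
Indeed, the product map $A_{\alpha_1}\otimes\dots\otimes A_{\alpha_n}\to A$ intertwines $d-\sum\alpha_i$ with the sum of the commuting nilpotent operators $1\otimes\dots\otimes(d-\alpha_i)\otimes\dots\otimes1$.

The eigenvalues generate a torsion-free additive group, isomorphic to some $\mathbb Z^r$. Order it lexicographically and put
$$P=\bigoplus_{\alpha>0}A_\alpha,\qquad Q=\bigoplus_{\alpha<0}A_\alpha .$$
As $0$ is not an eigenvalue, $A=P+Q$. By (\ref{weights}), a product of $n-1$ operators $R_x$ with $x\in P$ maps $A_\beta$ into $\bigoplus_{\gamma>\beta}A_\gamma$. Hence any product of $(n-1)\dim A$ such operators is zero. The same holds for $Q$, with the order reversed. \qed

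\medskip

Suppose now that $A$ satisfies $(*)$. Take a maximal chain of right ideals $0=I_0\subset\dots\subset I_t=A$, and let $V$ be one of its factors. The operators $R_x$ act on $V$, and their only common invariant subspaces are $0$ and $V$. Since $P$ acts nilpotently, there is a nonzero $v\in V$ with $vP=0$. Since $Q$ acts nilpotently, $VQ\ne V$, so there is a nonzero linear form $f$ on $V$ with $f(VQ)=0$. For $k\ge1$ define a $k$-linear form on $A$ by
$$\langle x_1,\dots,x_k\rangle=f(vR_{x_1}\cdots R_{x_k}).$$
By the choice of $v$ and $f$,
\begin{equation}\label{ends}
\langle x_1,\dots,x_k\rangle=0\quad\text{if } x_1\in P\ \text{ or }\ x_k\in Q.
\end{equation}

\begin{Lem}\label{forms}
$1)$ If the $k$-linear form is invariant up to sign under a permutation taking its first argument to the last place, then it is zero. In particular, $\langle x\rangle=0$.

$2)$ If for each factor $V$ the forms vanish for all large $k$, then $A$ is right nilpotent.
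\end{Lem}

\textbf{Proof.} 1) By (\ref{ends}), the form vanishes both for $x_1\in P$ and for $x_1\in Q$.

2) Let the forms vanish for $k\ge m$. The vectors $vR_{x_1}\cdots R_{x_k}$ with $k\ge m$ span an invariant subspace of $\ker f\ne V$, so they are all zero. Choose a nonzero $w=vR_{x_1}\cdots R_{x_j}$ with $j\ge0$ maximal. Then $wA=0$, so $V=Fw$ and $VA=0$. Thus $I_iA\subseteq I_{i-1}$ for every $i$. \qed

\section{Moens' theorem for Malcev algebras}

A \emph{Malcev algebra} is an anticommutative algebra with the identity $J(x,y,xz)=J(x,y,z)x$, where $J(x,y,z)=(xy)z+(yz)x+(zx)y$. In characteristic different from $2$ this is equivalent to Sagle's identity \cite{Sagle}
$$(xz)(ya)=((xy)z)a+((yz)a)x+((za)x)y+((ax)y)z.$$
Moving $a$ to the left in each term by anticommutativity, we obtain
\begin{equation}\label{sagle}
R_xR_yR_z-R_zR_xR_y=R_yR_{xz}+R_{yz}R_x+R_{(xy)z}.
\end{equation}

\begin{proposition}\label{malcev}
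A Malcev algebra $A$ satisfying $(*)$ is nilpotent.
\end{proposition}

\textbf{Proof.} By Lemma \ref{forms} and anticommutativity, it is enough to show that the $k$-linear form vanishes for every $k\ge3$. Since $\langle x\rangle=0$, identity (\ref{sagle}) gives
\begin{equation}\label{three}
\langle x,y,z\rangle-\langle z,x,y\rangle=\langle y,xz\rangle+\langle yz,x\rangle .
\end{equation}

\emph{Step 1: the trilinear form is zero.} Let $x\in Q$ and $y\in P$. By (\ref{ends}) the right side of (\ref{three}) vanishes, so $\langle x,y,z\rangle=\langle z,x,y\rangle$. The first of these is zero for $z\in Q$ and the second for $z\in P$. Hence both are zero for all $z$, that is,
$$\langle Q,P,A\rangle=\langle A,Q,P\rangle=0 .$$
By (\ref{ends}) we also have $\langle P,P,A\rangle=\langle A,Q,Q\rangle=0$. Therefore $\langle A,P,A\rangle=\langle A,Q,A\rangle=0$, and so $\langle A,A,A\rangle=0$.

\emph{Step 2: $\langle A,A^2\rangle=\langle A^2,A\rangle=0$.} Now (\ref{three}) reads
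$$\langle y,xz\rangle=-\langle yz,x\rangle\qquad\text{for all } x,y,z\in A.$$
The left side is skew in $x,z$ and the right side is skew in $y,z$. So their common value is skew in all three variables. By (\ref{ends}) it vanishes for $y\in P$ and for $x\in Q$. By skew-symmetry it also vanishes for $y\in Q$, hence identically.

\emph{Step 3: induction on $k\ge4$.} Multiply (\ref{sagle}) on the left and on the right by operators $R_a$, $k-3$ in total, apply the result to $v$, and take the value of $f$. The first two terms on the right have $k-1$ arguments and vanish by induction. The third has $k-2$ arguments, one of which lies in $A^2$. It vanishes by Step 2 if $k=4$, and by induction if $k\ge5$.

Thus the $k$-linear form is invariant under a cyclic shift of any three adjacent arguments. These shifts generate a transitive group of permutations, so the form is zero by part 1) of Lemma \ref{forms}. \qed

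\medskip

Lemma \ref{split} and Proposition \ref{malcev} together give the main result of this section, which includes Moens' theorem for Lie algebras.

\begin{Th}
A Malcev algebra is nilpotent if and only if it has an invertible left Leibniz-derivation.
\end{Th}

\section{Moens' theorem for other classes of algebras}

\subsection{Jordan algebras.}
A \emph{Jordan algebra} is a commutative algebra with the identity $(x^2,y,x)=0$. We use two classical facts about a finite-dimensional Jordan algebra $J$, due to Albert \cite{Albert}; see also \cite[Chapters III and IV]{Schafer}.

\begin{itemize}
\item[(A1)] If $J$ has no nonzero idempotent, then it is a nilalgebra, and hence nilpotent.
\item[(A2)] If $x\in J$ is nilpotent, then so is $R_x$.
\end{itemize}

\begin{Lem}\label{jordan}
A Jordan algebra spanned by elements $x$ with $R_x$ nilpotent is nilpotent.
\end{Lem}

\textbf{Proof.} By linearity, $\tr R_x=0$ for all $x$. Let $e\ne0$ be an idempotent. Linearizing the Jordan identity in $x$ at $x=y=e$ gives $2R_e^3-3R_e^2+R_e=0$. So the eigenvalues of $R_e$ lie in $\{0,\frac12,1\}$, and $1$ occurs because $eR_e=e$. Then $\tr R_e$ is a positive rational number, a contradiction. Now apply (A1). \qed

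\medskip

Condition $(*)$ implies the hypothesis of this lemma, so Lemma \ref{split} yields:

\begin{Th}
A Jordan algebra is nilpotent if and only if it has an invertible left Leibniz-derivation.
\end{Th}

\subsection{Right alternative algebras.}
These are defined by the identity $(x,y,y)=0$. In \cite{KP} right nilpotency is deduced from an invertible Leibniz-derivation. A left one is enough, and the condition then becomes necessary as well.

\begin{Th}\label{rightalt}
A right alternative algebra is right nilpotent if and only if it has an invertible left Leibniz-derivation.
\end{Th}

\textbf{Proof.} By Lemma \ref{split} we may use the forms of Section 3. We have $R_xR_y+R_yR_x=R_{xy+yx}$. So if the $(k-1)$-linear form is zero, then the $k$-linear form is skew-symmetric, and it is zero by part 1) of Lemma \ref{forms}. As $\langle x\rangle=0$, all the forms vanish, and part 2) applies. \qed

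\subsection{$(-1,1)$-algebras.}
A \emph{$(-1,1)$-algebra} is a right alternative algebra with the identity $(x,y,z)+(y,z,x)+(z,x,y)=0$. The next lemma is known: in \cite{KP} it is quoted from Hentzel, and Smith \cite{Smith} proves a more general statement. We include a proof, modelled on the usual proof of Engel's theorem.

\begin{Lem}\label{minus}
A right nilpotent $(-1,1)$-algebra $A$ is nilpotent.
\end{Lem}

\textbf{Proof.} Let $A\ne0$. For a subalgebra $C$ put $N(C)=\{w\in A: wC=Cw=0\}$. We show by induction on $\dim C$ that $N(C)\ne0$; this is clear for $C=0$. If $C\ne0$, then $C^2\ne C$ by right nilpotency. So $C=B\oplus Fa$ with $C^2\subseteq B$, and $W=N(B)\ne0$ by induction.

For $w\in W$ and $b\in B$ we have $(w,b,a)=(a,b,w)=0$. The two defining identities then show that every associator of $w,a,b$ vanishes. Hence
$$(wa)b=(aw)b=b(wa)=b(aw)=0,$$
so $W$ is invariant under $L_a$ and $R_a$. Denote their restrictions to $W$ by $L$ and $R$. Since $a^2\in B$, the identity $(a,w,a)=-(a,a,w)$ becomes
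$$LR-RL=L^2 .$$
If $L$ were invertible, we would get $RL^{-1}-L^{-1}R=1$, which is impossible by taking traces. So $\ker L\ne0$, and by the same relation $\ker L$ is $R$-invariant. As $R$ is nilpotent, it kills a nonzero vector of $\ker L$. This vector lies in $N(C)$.

In particular $N(A)$ is a nonzero ideal. By induction on $\dim A$, the algebra $A/N(A)$ is nilpotent. So every long enough product of multiplication operators maps $A$ into $N(A)$, and one more factor gives zero. \qed

\medskip

Combining this with Theorem \ref{rightalt}, we obtain:

\begin{Th}
A $(-1,1)$-algebra is nilpotent if and only if it has an invertible left Leibniz-derivation.
\end{Th}

\subsection{Noncommutative Jordan algebras.}
For an algebra $U$, let $U^{(+)}$ and $U^{(-)}$ be the same space with the products $x\circ y=\frac12(xy+yx)$ and $[x,y]=xy-yx$. Write $aS_x=a\circ x$ and $aH_x=[a,x]$, so that
$$R_x=S_x+\tfrac12H_x,\qquad L_x=S_x-\tfrac12H_x.$$
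The algebra $U$ is \emph{noncommutative Jordan} if it is flexible, that is, $(x,y,x)=0$, and $U^{(+)}$ is Jordan. It is \emph{Malcev-admissible} if $U^{(-)}$ is Malcev. The linearized flexible law says that each $H_x$ is a derivation of $U^{(+)}$.

\begin{Th}\label{ncj}
A Malcev-admissible noncommutative Jordan algebra $U$ is nilpotent if and only if it has an invertible left Leibniz-derivation.
\end{Th}

\textbf{Proof.} Write $U=P+Q$ by Lemma \ref{split}. The derivation $H_x$ kills $x$ and hence all powers of $x$ in $U^{(+)}$, so $xS_x^k=xR_x^k$. Thus each $x\in P\cup Q$ is nilpotent in $U^{(+)}$. By (A2) and Lemma \ref{jordan}, the algebra $U^{(+)}$ is nilpotent.

The chain $U_1=U$, $U_{i+1}=U_i\circ U$ therefore reaches zero, and it is invariant under all $H_x$. On its factors $S_x=0$, so there $R_x=-L_x=\frac12H_x$. It follows that $P$ and $Q$ act nilpotently in $U^{(-)}$, which is then nilpotent by Proposition \ref{malcev}. Hence all long products of operators $L_x,R_x$ vanish on each factor of the chain, and all sufficiently long ones vanish on $U$. \qed

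\subsection{Quasialternative and Zinbiel algebras.}
The last proof used only that $U^{(+)}$ is Jordan, that $U^{(-)}$ is Malcev, and that the $H_x$ are derivations of $U^{(+)}$. Alternative algebras have these properties. Passing to the product $\lambda xy+(1-\lambda)yx$ preserves them, since it keeps $S_x$ and multiplies $H_x$ by $2\lambda-1$. So Theorem \ref{ncj} holds for quasialternative, and in particular quasiassociative, algebras. For Zinbiel algebras, as observed in \cite{KP}, there is nothing to prove, because all of them are nilpotent \cite{DT}.

\section{Remarks and an open problem}

\begin{Remark}
Proposition \ref{malcev} and its proof are valid over any field of characteristic different from $2$. In the Malcev case, characteristic zero is needed only to order the eigenvalues in Lemma \ref{split}.
\end{Remark}

\begin{Remark}
In Proposition \ref{malcev} one cannot allow three summands. With its standard basis $e,f,h$, the Lie algebra $\mathfrak{sl}_2$ is the sum of the lines through $e$, $f$ and $h+e-f$, and each of them acts nilpotently. So Lemma \ref{jordan} has no Malcev analogue.
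\end{Remark}

By Lemma \ref{split}, a positive answer to the following question would settle the binary Lie case of \cite[Problem 1]{KP}.

\medskip

{\bf Problem.} Is every binary Lie algebra satisfying $(*)$ nilpotent?

\end{document}
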